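\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\K{\mathcal{K}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\Hg{\mathcal{H}}
\def\Q{\mathcal{Q}}
\def\X{\mathcal{X}}
\def\R{\mathcal{R}}
\def\O{\mathcal{O}}
\def\RH{\mathrm{RH}}
\def\Tr{\operatorname{Tr}}
\def\Pic{\operatorname{Pic}}
\def\lev{\operatorname{lev}}
\def\Sch{\mathrm{S}}
\def\PVI{\mathrm{P}_{\mathrm{VI}}}
\begin{document}
\title{\Large\bf B\"acklund Transformations of Schlesinger Systems\\
with Arbitrary Exponents and the\\ Riemann-Hilbert Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
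\maketitle

\begin{abstract}
Inaba, Iwasaki and Saito proved that Okamoto's transformations of the
sixth Painlev\'e equation cover the identity on the moduli of
monodromies. We determine all birational transformations between
Schlesinger systems of indivisible basic spectral type, in any rank and
with any number $n\ge4$ of poles. The local exponents are arbitrary:
resonance, Jordan blocks and reducible monodromy are allowed. Every such
transformation is composed of gauge transformations, permutations,
duality and middle convolutions. It therefore covers an explicit
algebraic map of monodromy spaces, which preserves the global monodromy
data up to scaling and inversion. In particular, the Garnier systems in
two or more variables have no hidden birational symmetry at any value of
their parameters.
\end{abstract}

\section{Introduction}\label{sec:intro}

Okamoto \cite{Ok} found an action of the affine Weyl group
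$W(\mathrm{D}_4^{(1)})$ on the sixth Painlev\'e equation $\PVI$. Inaba,
Iwasaki and Saito \cite{IIS} proved that the Riemann-Hilbert
correspondence turns each element of this group into the identity map of
a cubic surface. They deduced a converse for transformations that are
assumed to cover the identity. They also asked whether the invariance
behind their proof persists for other equations, such as the Garnier
systems, and whether it leads to B\"acklund transformations there.

Much has been learned since about the existence of such symmetries.
Boalch \cite{Bo} reproved the theorem of \cite{IIS} by the
Fourier-Laplace transform. Filipuk \cite{Fi} recognized Okamoto's hidden
symmetry as a case of Katz's middle convolution \cite{Katz}, which
preserves the Schlesinger equations in any rank \cite{Ha,HF} and has a
known effect on monodromy \cite{DR}. Roffelsen and Stokes \cite{RS}
extended the theorem to the second and fourth Painlev\'e equations.

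Less is known about completeness. Arinkin and Lysenko \cite{AL} studied
the isomorphisms between spaces of initial conditions of $\PVI$ off the
reflection hyperplanes. Freitag and Nagloo \cite{FN} treated algebraic
relations among solutions of Painlev\'e equations with generic
parameters. The known symmetries of the Garnier systems form an affine
Weyl group \cite{Su}, and Mazzocco \cite{Maz} expected that there is no
analogue of the hidden one.

In this paper we prove completeness in every rank, with no assumption on
the action on monodromy and none on the exponents. The second point is
the main difficulty. At special exponents the phase space contains
invariant divisors, such as the Riccati loci of $\PVI$, and a
transformation might exist there without belonging to any family. For
finitely valued transformations this does happen, as the quadratic
transformations of $\PVI$ show \cite{TOS}. We prove that it never happens
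for birational ones.

Our tools are Simpson's degeneration of connections to Higgs bundles
\cite{Si}, a relation among theta divisors modelled on Okamoto's Toda
equation, and Namikawa's Poisson deformations \cite{Nam}. The recovery of
a surface from a family of Jacobians follows an idea of Hurtubise
\cite{Hu}, used for Torelli theorems in \cite{BGL}. The Weyl group enters
through rational surfaces, as in Sakai \cite{Sa}; see also Clement
\cite{Cl}.

\section{Statement of the Main Result}\label{sec:main}

We consider Fuchsian connections of rank $r$ with $n\ge4$ poles,
\[
d-\sum_{i=1}^n\frac{A_i\,dz}{z-t_i},\qquad A_1+\dots+A_n=0 .
\]
A \emph{spectral type} $m=(m_{ij})$ consists of $n$ partitions
$m_{i1}\ge m_{i2}\ge\cdots$ of $r$, each with at least two parts. We call
it \emph{basic} if
\begin{equation}\label{eqn:basic}
\sum_i m_{i1}\le(n-2)r,\qquad \gcd(m_{ij})=1 .
\end{equation}
The inequality is a normalization, which Katz's algorithm achieves for
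every irreducible non-rigid system \cite{CB,Os}. All types below are
basic. We define $g\ge1$ and the space of exponents by
\[
2g-2=(n-2)r^2-\sum_{i,j}m_{ij}^2,\qquad
\K=\Big\{(\kappa_{ij}):\sum_jm_{ij}\kappa_{ij}=0\text{ for all }i\Big\}.
\]

For $\kappa\in\K$, require $A_i$ to preserve some flag and to act by the
scalar $\kappa_{ij}$ on its $j$-th graded piece, of dimension $m_{ij}$.
The affine quotient of these tuples by conjugation is a Poisson variety
$\X(\kappa)$ of dimension $2g$. Fix the last three poles and let $T$ be
the space of positions of the others. The \emph{Schlesinger system}
$\Sch(m,\kappa)$ is the Hamiltonian system on $T\times\X(\kappa)$ with
\[
H_i=\sum_{j\ne i}\frac{\Tr(A_iA_j)}{t_i-t_j}\qquad(i=1,\dots,n-3).
\]
For $r=2$ it is $\PVI$ if $n=4$ and the Garnier system if $n\ge5$.

Primes refer to a second system. Let $T^\circ$ be an irreducible variety
with \'etale maps to $T$ and $T'$. A \emph{B\"acklund transformation} from
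$\Sch(m,\kappa)$ to $\Sch(m',\kappa')$ is a birational map
$T^\circ\times\X(\kappa)\dashrightarrow T^\circ\times\X'(\kappa')$ over
some such $T^\circ$ that takes solutions to solutions. Thus the times may
be changed algebraically, and the map need only exist for one pair
$(\kappa,\kappa')$.

There are five classical examples. After each operation, scalars are
subtracted to make the residues traceless.
\begin{enumerate}
\item[(T1)] The \emph{shift} $\sigma_\tau$. This is the rational gauge
transformation of \cite{JM} that adds integers $\tau_{ij}$, with
$\sum m_{ij}\tau_{ij}=0$, to the exponents. We write $\kappa+\bar\tau$
for the resulting point of $\K$.
\item[(T2)] The exchange of $\kappa_{ij}$ and $\kappa_{i,j+1}$, when
$m_{ij}=m_{i,j+1}$.
\item[(T3)] A permutation of the poles, followed by a M\"obius
transformation.
\item[(T4)] The duality $A_i\mapsto-{}^tA_i$.
\item[(T5)] The middle convolution, when $\sum_im_{i1}=(n-2)r$. For $i<n$
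factor $A_i-\kappa_{i1}=P_iQ_i$ through a space of dimension $r-m_{i1}$,
and put $c=\sum_{i=1}^n\kappa_{i1}$. The block matrix
$(Q_iP_j+c\,\delta_{ij})$ has rank $r$ for general $\kappa$. Factor it as
$(Q_i'P_j')$ through $\C^r$ and put $A_i'=P_i'Q_i'$.
\end{enumerate}
All of them are symplectic and preserve the flows \cite{JM,Ha,HF}. Under
(T2)--(T5), the traces of words in the new residues are polynomials in
$\kappa$ and the old traces. So these maps are isomorphisms for every
$\kappa$. Proposition \ref{prop:shift} shows that (T1) is birational for
every $\kappa$.

Let $\RH$ send a connection to its semisimplified monodromy, and let
$\R(\kappa)$ be the Zariski closure of the image. For a simple closed
curve $\gamma$, remove from the spectrum of the monodromy $M_\gamma$ the
eigenvalues that are constant on $\R(\kappa)$. We call the remaining
eigenvalues the \emph{global monodromy data} along $\gamma$.

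\begin{prob}
Which B\"acklund transformations exist, and what maps of $\R(\kappa)$ do
they cover?
\end{prob}

\begin{thm}[Main Theorem]\label{thm:main}
Let $m,m'$ be basic, let $\kappa\in\K$ and $\kappa'\in\K'$ be arbitrary,
and let $\Phi$ be a B\"acklund transformation from $\Sch(m,\kappa)$ to
$\Sch(m',\kappa')$.
\begin{enumerate}
\item[$(1)$] $\Phi$ is a shift followed by a finite sequence of
transformations {\rm(T2)--(T5)}.
\item[$(2)$] There is an algebraic isomorphism
$b:\R(\kappa)\to\R'(\kappa')$ with $\RH\circ\Phi=b\circ\RH$. It is
composed of scalar twists, M\"obius transformations, duality and
multiplicative middle convolutions.
\item[$(3)$] There are a M\"obius transformation $M$ matching the poles
and a sign $\varepsilon$ with the following property. If $\xi_1,\xi_2,\dots$
are the global monodromy data of a point along $\gamma$, then those of
its image along $M(\gamma)$ are
$c_\gamma\xi_1^\varepsilon,c_\gamma\xi_2^\varepsilon,\dots$, where
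$c_\gamma$ is a constant.
\end{enumerate}
\end{thm}

The new content lies in (1). The other parts follow from it and the known
behaviour of (T1)--(T5). The main theorem of \cite{IIS} is recovered in
Remark \ref{rem:PVI}. The following consequence of (1) confirms
Mazzocco's expectation for all parameters.

\begin{cor}
Basic types that do not differ by a permutation of the poles are never
related by a B\"acklund transformation. If the inequality in
\eqref{eqn:basic} is strict, every B\"acklund transformation preserves
the projective monodromy up to duality and a M\"obius transformation.
This applies to the Garnier systems with $n\ge5$, and to all systems with
$r\ge3$ and all $m_{ij}=1$.
\end{cor}

The results that we quote on moduli spaces are collected in
\S\ref{sec:moduli}. In \S\ref{sec:spectral} we attach a level to each
divisor class, and in \S\ref{sec:degen} a degree to each rational
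function. They are used in \S\ref{sec:theta} to show that $\Phi$
preserves the theta divisor after a shift. A Torelli theorem for generic
Higgs bundles is proved in \S\ref{sec:torelli}, and in \S\ref{sec:deform}
we deform $\Phi$ until that theorem applies. Parts (2) and (3) are proved
in \S\ref{sec:RH}. Finitely valued transformations are discussed in
\S\ref{sec:finite}.

\section{Moduli Spaces}\label{sec:moduli}

Choose small generic parabolic weights. Since $\gcd(m_{ij})=1$,
semistable objects are stable. Let $\N\to T\times\C\times\K$ be the moduli
space of stable parabolic $\hbar$-connections of degree zero and type
$m$, with residues $\kappa_{ij}$ on the graded pieces. The time $t$ is
usually fixed and suppressed. Write $\M(\kappa)$ for the fibre over
$(\hbar,\kappa)=(1,\kappa)$, and $\Hg(\mu)$ for the fibre over $(0,\mu)$,
which consists of Higgs bundles. The group $\C^*$ acts on $\N$ by scaling.
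We use the following known facts.

\begin{enumerate}
\item[(M1)] The family $\N$ is smooth and quasi-projective of relative
dimension $2g$, with a relative symplectic form $\omega$ of weight one.
The isomonodromic flow on $\M(\kappa)$ can be continued along every path
in $T$ \cite{IS,Ko}. Langton's theorem holds: a family over a discrete
valuation ring with stable generic fibre can be modified so as to have a
stable special fibre \cite{In,La}.

\item[(M2)] For fixed $t$, the $\C^*$-action is semiprojective. Its core
is the nilpotent cone of the Hitchin map of $\Hg(0)$, and this map is
proper with Poisson commuting components. Hence $\N$ is topologically
trivial over $\C\times\K$, and its fibres have pure cohomology. A closed
invariant subvariety, with the core removed, has a projective geometric
quotient by $\C^*$ \cite{Si,HRV,Ko}.

\item[(M3)] The map $\RH:\M(\kappa)\to\R(\kappa)$ is proper for every
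$\kappa$. This is proved in \cite{In} for full flags. It follows for
partial flags, because the bundle of full refinements over $\M(\kappa)$
is a closed subvariety of a full flag moduli space with nearby weights.

\item[(M4)] Let $\Theta\subset\N$ be the determinantal divisor where the
bundle is nontrivial. Then $\N\setminus\Theta=T\times\C\times\Q$, where
$\Q\to\K$ is a topologically trivial family of star-shaped quiver
varieties. Each $\Q(\kappa)$ is a projective symplectic resolution of the
normal variety $\X(\kappa)$. The $\X(\kappa)$ form a flat graded Poisson
deformation of $X=\X(0)$, and their coordinate rings are generated by
traces of words in the $A_i$ \cite{Nak,CB}. The period map
$\K\to H^2(\Q(0),\C)$ is the Kirwan map, by the Duistermaat-Heckman
theorem, so it is surjective \cite{MN}.

\item[(M5)] The cone $X$ has a universal graded Poisson deformation. Its
base is the quotient of $H^2(\Q(0),\C)$ by a finite reflection group, and
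the family in (M4) is induced by the period map \cite{Nam}. Poisson
derivations of $\C[X]$ of negative degree are Hamiltonian. For both
statements see \cite[\S2]{Lo}.
\end{enumerate}

\begin{lem}\label{lem:cone}
The ring $\C[X]$ is zero in degree one, and $H^2(\Q(0),\C)\ne0$. For
general $t$, the function $H_1$ is nonconstant on $X$, hence on every
$\X(\kappa)$.
\end{lem}

\begin{proof}
The first claim holds because $\Tr A_i=0$. The Poisson bracket, which has
degree $-1$, therefore vanishes at the vertex. So $\Q(0)\to X$ contracts a
compact curve, and $H^2\ne0$. For the last claim, let $E_+,E_-$ be the two
standard nilpotent $2\times2$ matrices. The tuple
$(E_+,E_-,-E_+,-E_-,0,\dots,0)$, padded with zeros, is a point of $X$ with
$\Tr(A_1A_2)\ne0$.
\end{proof}

Off $\Theta$, the $i$-th isomonodromic vector field multiplied by $\hbar$
is $\hbar\,\partial/\partial t_i+\xi_{H_i}$, where $\xi_H$ denotes the
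Hamiltonian field of $H$. It is also regular where $\hbar\ne0$. By
Hartogs' theorem it extends to $\N$, and it equals $\xi_{H_i}$ at
$\hbar=0$.

\section{Spectral Curves}\label{sec:spectral}

Call $\mu\in\K$ \emph{generic} if the only rational linear relations among
the $\mu_{ij}$ are those defining $\K$. Then all points of $\Hg(\mu)$ are
irreducible Higgs bundles, and $\X(\mu)=\Hg(\mu)\setminus\Theta$.

Compactify the total space of $\Omega^1_{\P^1}(\sum t_i)$ by a section
$Y_0$ at infinity. Blow up the points over $t_i$ with residues $\mu_{ij}$,
obtaining a surface $\bar S$ with exceptional curves $e_{ij}$. Let $Y_i$
be the strict transform of the fibre over $t_i$. We call
$Y_0\cup\dots\cup Y_n$ the boundary and denote its complement by $S$. The
tautological form $\lambda=y\,dz$ gives a symplectic form
$\omega_S=d\lambda$ on $S$, with polar divisor $2Y_0+Y_1+\dots+Y_n$. Let
$f$ and $s$ be the classes pulled back from a fibre and from the zero
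section, and put
\[
\alpha=rs-\sum m_{ij}e_{ij},\qquad\text{so that}\quad\alpha^2=2g-2 .
\]

The spectral correspondence identifies $\Hg(\mu)$ with the moduli space of
pure sheaves on $S$ with compact support of class $\alpha$ and Euler
characteristic $r$ \cite{DDP,Cl}. Let $B$ be the space of curves of class
$\alpha$ in $S$. The support map $\Hg(\mu)\to B$ is Lagrangian. At a smooth
curve $C$, the form $\omega$ pairs the vertical space $H^1(\O_C)$ with
$T_CB=H^0(K_C)$ by Serre duality \cite{Mar}; here $\omega_S$ identifies the
normal bundle of $C$ with $K_C$. On the fibre over $C$, the divisor
$\Theta$ is Riemann's theta divisor.

\begin{lem}\label{lem:curves}
Every irreducible curve $C\subset\bar S$ with $\alpha\cdot C=0$ has
$K_{\bar S}\cdot C\ge0$. The system $|\alpha|$ has no base points,
$B\cong\C^g$, and all curves in $B$ are integral.
\end{lem}

\begin{proof}
Boundary components have self-intersection at most $-2$, so they have
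$K_{\bar S}\cdot C\ge0$. Also $\alpha\cdot e_{ij}>0$. Any other irreducible
curve has class $as+df-\sum b_{ij}e_{ij}$ with $a,b_{ij}\ge0$, where
$d=C\cdot Y_0$ and $\sum_jb_{ij}=a-C\cdot Y_i$. By \eqref{eqn:basic},
\[
\alpha\cdot C\ge r\,C\cdot Y_0+\sum_im_{i1}\,C\cdot Y_i .
\]
So $\alpha\cdot C=0$ forces $C\subset S$, and then $K_{\bar S}\cdot C=0$.

If $C\subset S$, the residue theorem for $\lambda$ gives
$\sum b_{ij}\mu_{ij}=0$. By genericity the class of $C$ is a multiple of
the primitive class $\alpha$. Thus the curves in $B$ are integral, and
there is one because $\Hg(\mu)$ is nonempty. On such a curve $\alpha$
restricts to the dualizing sheaf, which is globally generated since
$g\ge1$. As $H^1(\O_{\bar S})=0$, the system $|\alpha|$ is free of
dimension $g$. It contracts the connected boundary to a point, so $B$ is
the complement of a hyperplane.
\end{proof}

Let $\mathcal C\to B$ be the universal curve. Let $\Sigma$ be its generic
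fibre and $J$ the Jacobian of $\Sigma$, both over $\C(B)$.

\begin{lem}\label{lem:jac}
The $e_{ij}$ generate $\Pic\Sigma$, and the principal polarization
generates the N\'eron-Severi group of $J$ over $\C(B)$. The variety
$\Hg(\mu)$ is rational, its generic fibre is isomorphic to $J$, and
$\Pic\Hg(\mu)\cong\Pic J$.
\end{lem}

\begin{proof}
The map $\mathcal C\to S$ is smooth and its fibres are affine spaces. So
$\Pic S$, which is generated by the $e_{ij}$, surjects onto $\Pic\Sigma$.
In particular $\Sigma$ has a divisor of degree one, and all
$\Pic^d\Sigma$ are isomorphic to $J$. Since $g$ general points lie on a
unique curve of $B$, the space $\Hg(\mu)$ is birational to
$\mathrm{Sym}^gS$. The fibres of $\Hg(\mu)\to B$ are compactified
Jacobians of integral planar curves, so they are integral of dimension
$g$ \cite{AIK}. Hence vertical divisors are principal and
$\Pic\Hg(\mu)=\Pic J$.

The claim on the N\'eron-Severi group is clear for $g=1$. Let $g\ge2$.
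Shrink $B$ so that its curves are smooth, and are either all hyperelliptic
or all non-hyperelliptic. Remove from $\mathcal C\times_B\mathcal C$ the
diagonal and the graph of the hyperelliptic involution, if there is one.
The remaining pairs of points impose independent conditions on $H^0(K_C)$.
So the map to $S\times S$ is smooth, with fibres open in affine spaces.
Now $\Pic(S\times S)=\Pic S\oplus\Pic S$. Therefore the correspondences of
$\Sigma$ are generated by the removed divisors, and $\mathrm{End}\,J=\Z$.
\end{proof}

By (M2), all fibres of $\N$ are irreducible and share one lattice
\[
\Lambda=H^2(\,\cdot\,,\Z)/\text{torsion}.
\]
The cohomology of $\Hg(\mu)$ is pure, so it comes from a smooth rational
compactification. Hence $H^1=0$ with rational coefficients, and $\Lambda$
is rationally spanned by divisors. By the Kummer sequence it is generated
by them, so $\Lambda=\Pic J/\text{torsion}$. The \emph{level}
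$\lev:\Lambda\to\Z$ is the map to the N\'eron-Severi group. It satisfies
$\lev\Theta=1$, and it does not depend on $\mu$ because the smooth spectral
curves form a connected family.

The vanishing of $H^1$ has a further consequence. On each $\M(\kappa)$
there is an integer $e\ge1$ such that $eZ$ is principal for every divisor
$Z$ of class zero.

\begin{prop}\label{prop:level}
\begin{enumerate}
\item[$(1)$] The shifts fix the classes of level zero and permute those of
level one transitively. Every class of level one is effective on every
$\M(\kappa)$.
\item[$(2)$] A divisor of $\M(\kappa)$ supported on $\Theta$ has class
proportional to $\Theta$.
\item[$(3)$] The class of $\omega$ on $\M(\kappa)$ has nonzero level.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A shift is a composite of elementary modifications along eigenspaces
of the residues. So it is defined on $\N$, covering
$(\hbar,\kappa)\mapsto(\hbar,\kappa+\hbar\bar\tau)$. It is an isomorphism
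over the complement of finitely many hyperplanes, and thus acts on
$\Lambda$. On $\Hg(\mu)$ it is the tensor product with
$\O(\sum\tau_{ij}e_{ij})$. By Lemma \ref{lem:jac} we obtain all
translations of $J$ over $\C(B)$, which proves the first assertion. Each
class of level one is therefore represented on $\N$ by the closure of some
$\sigma_\tau^*\Theta$. Its limit along a general line through $\kappa$ is
an effective divisor on $\M(\kappa)$.

(2) The kernel of the restriction from $\Lambda$ to the rational
cohomology of the complement of $\Theta$ is the same for all fibres. On
$\Hg(\mu)$ it is spanned by $\Theta$.

(3) The class $[\omega]$ is holomorphic and homogeneous of degree one in
$(\hbar,\kappa)$, hence linear. Its level vanishes at $\hbar=0$, because
the Jacobians are Lagrangian. Suppose that the level vanished identically.
Then (1) and $\sigma_\tau^*\omega=\omega$ would give $[\omega]=0$ at all
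points $(0,\bar\tau)$. These points span $\K$, which contradicts (M4) and
Lemma \ref{lem:cone}.
\end{proof}

\section{Degeneration to Higgs Bundles}\label{sec:degen}

Fix any $\kappa$, and let $\N_\kappa$ be the part of $\N$ over the line
$\{(\hbar,\hbar\kappa)\}$. Its central fibre is $\Hg(0)$, and the rest is
$\C^*\times\M(\kappa)$. The \emph{degree} of a rational function on
$\M(\kappa)$ is the order of the pole of its pull-back along $\Hg(0)$. On
$\C[\X(\kappa)]$ this gives the filtration with associated graded ring
$\C[X]$. So nonconstant functions regular off $\Theta$ have positive
degree.

On $\Hg(0)$ we have $\omega=d\theta$, where $\theta$ is the contraction of
$\omega$ with the Euler field. Compact subvarieties of $\Hg(0)$ are
therefore isotropic. By (M2) and Liouville's theorem, a general fibre $F$
of the Stein factorization of the Hitchin map is a Lagrangian abelian
variety.

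\begin{lem}\label{lem:F}
The class $\Theta|_F$ is ample, and $x|_F=\lev(x)\,\Theta|_F$ for all
$x\in\Lambda$. Effective divisors of $\M(\kappa)$ have nonnegative level.
A very general point of $\M(\kappa)$ lies on no compact curve.
\end{lem}

\begin{proof}
An effective divisor of $\M(\kappa)$ specializes to one of $\Hg(0)$, so
its class is nef on $F$. If $\lev y=0$, then $\Theta+ky$ is effective for
all $k\in\Z$, and hence $y|_F=0$. An ample class of $\N$ has positive
level, so $\Theta|_F$ is ample. This proves the first two statements.

A compact curve $C$ through a very general point has
$(\Theta+ky)\cdot C\ge0$ for all such $k$ and $y$. So intersection with
$C$ is a nonzero multiple of the level. But $\int_C\omega=0$, contrary to
Proposition \ref{prop:level}(3).
\end{proof}

\begin{lem}[Key Lemma]\label{lem:key}
Every regular function on $\M(\kappa)$ is constant. Every closed regular
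$2$-form on $\M(\kappa)$ is a constant multiple of $\omega$.
\end{lem}

\begin{proof}
Blow up $\N_\kappa$ along $F$ and remove the strict transform of $\Hg(0)$.
The result is smooth over the $\hbar$-line. Its central fibre $F^\natural$
is a torsor over $F$ under the normal bundle $T^*F$.

Take local relative Darboux coordinates $(x,y)$ with $F=\{y=\hbar=0\}$,
and put $y=\hbar y'$. The symplectic form of $\M(\kappa)$ pulls back to
$\sum dy'_k\wedge dx_k$. So it extends to $F^\natural$ and makes it a
twisted cotangent bundle. The differences of local Lagrangian sections
form a cocycle of closed $1$-forms on $F$. Its de Rham class is
$\pm[\omega]|_F$, and its class in $H^1(F,\Omega^1_F)$ is that of the
torsor. By Proposition \ref{prop:level}(3) and Lemma \ref{lem:F}, this is
a nonzero multiple of an ample class. Hence $F^\natural$ is isomorphic to
the universal vector extension of $F$. That group has no nonconstant
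regular functions \cite{Br}. Its regular forms are therefore translation
invariant, and they map isomorphically onto $H^*(F,\C)$.

Let $\eta\ne0$ be a closed regular form on $\M(\kappa)$. For a suitable
$k$, the relative form $\hbar^k\eta$ extends to $F^\natural$ and is nonzero
there. It has a nonzero period on $F^\natural$, hence on nearby fibres.
Thus $[\eta]|_F\ne0$. This excludes $\eta=du$ for a nonconstant function
$u$. If $\eta$ is a $2$-form, choose $c$ so that $\eta-c\omega$ has level
zero. Its class vanishes on $F$, so $\eta=c\omega$.
\end{proof}

In particular, a nonzero effective divisor of $\M(\kappa)$ has nonzero
class. We call a birational map \emph{proper} if the closure of its graph
is proper over both factors.

\begin{prop}\label{prop:degree}
A proper birational map $\varphi:\M(\kappa)\dashrightarrow\M'(\kappa')$ is
an isomorphism in codimension one. It satisfies
$\varphi^*\omega'=c\,\omega$ with $c\in\C^*$, and it preserves levels and
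degrees.
\end{prop}

\begin{proof}
The first claim is standard, since both canonical bundles are trivial. The
second follows from Lemma \ref{lem:key}. The isomorphism
$\varphi^*:\Lambda'\to\Lambda$ preserves effective classes. So
$\lev\varphi^*(\Theta'+ky)\ge0$ for all $k\in\Z$ and all $y$ of level zero.
Hence $\lev\circ\varphi^*$ is a positive multiple of the level on
$\Lambda'$. They are equal because both map onto $\Z$.

We turn to degrees. By (M2), the quotient of $\N'_{\kappa'}$ minus the core
is a projective compactification $\overline{\M}{}'$ of $\M'(\kappa')$. The
equation $\hbar'=0$ defines an effective $\mathbb Q$-Cartier divisor
$D_\infty$. Powers of the Hitchin functions generate a multiple of its
restriction to itself, so $D_\infty$ is nef.

The map $\varphi$ gives an invariant rational map
$\N_\kappa\dashrightarrow\overline{\M}{}'$. Let $a\ge0$ be the multiplicity
of the pull-back of $D_\infty$ along $\Hg(0)$, and let $N$ be the
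denominator of $a$. Make the base change $\hbar=u^N$. Resolve the map by a
sequence $\pi$ of equivariant smooth blow-ups, obtaining a space $W$ whose
central fibre $W_0=\sum n_EE$ has simple normal crossings. Discard the part
of $W_0$ over a proper closed invariant subset of the Hitchin base, so that
all strata become smooth over that base. Write $E_F=E\cap\pi^{-1}(F)$. Since
$\varphi$ is proper, the pull-back $P$ of $D_\infty$ is supported on $W_0$.

\emph{Step 1.} Let $a'$ be the least number for which $a'W_0-P$ is
effective. This divisor omits some component $E$. Its restriction to $E_F$
is effective and numerically equal to $-P$, where $P$ is nef. So the
restriction is zero, and the divisor also omits every component meeting
$E$. As $\pi^{-1}(F)$ is connected, we get $P=Na\,W_0$.

\emph{Step 2.} On $W\setminus W_0$ define $G=\hbar^a\cdot\varphi$, with
values in $\N'_{\kappa'}$. We claim that $G$ extends to a morphism on $W$
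that avoids the core. Locally on $\overline{\M}{}'$, choose a homogeneous
unit $k$ upstairs, of weight $d>0$. Then $dD_\infty$ is the divisor of
$\hbar'^d/k$, so $k\circ G$ is a unit by Step 1. If $k_1$ is homogeneous of
weight $d_1$, then $k_1^d/k^{d_1}$ is regular downstairs, so $k_1\circ G$ is
regular. This proves the claim.

As relative forms,
\begin{equation}\label{eqn:G}
G^*\omega'=c\,\hbar^{a-1}\pi^*\omega .
\end{equation}
Regularity along the strict transform of $\Hg(0)$ gives $a\ge1$. If $a=1$,
then $G$ is \'etale at the generic point of that divisor, so degrees are
preserved. It remains to exclude $a>1$.

\emph{Step 3.} Some $G(E_F)$ has dimension $g$. To see this, write the class
of the symplectic form of $\M'(\kappa')$ as the restriction of
$x'\in\Pic\N'\otimes\C$. Then $G^*x'=\pi^*x+R$, where $R$ is a combination
of $\pi$-exceptional divisors. On the fibre $u=1$ the left side is
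$c\,\pi^*[\omega]$. Hence $x$ has class $c[\omega]$ and $R$ is supported on
$W_0$. For a component $E'$ and a product $v$ of $g-1$ divisor classes,
\[
\sum_En_E\,(E'\cdot v)_{E_F}=(W_0\cdot v)_{E'_F}=0 .
\]
It follows that $\sum n_E\,((G^*x')^g)_{E_F}=(x|_F)^g\ne0$, as required.

\emph{Step 4.} Suppose that $a>1$. By \eqref{eqn:G}, $G^*\omega'$ vanishes on
each $E$. The map $G$ sends the Euler field, which is tangent to $E$, to a
nonzero multiple of the Euler field. So $G^*\theta'$ vanishes on $E$ too.
Step 3 now gives a compact Lagrangian subvariety of $\Hg'(0)$, disjoint from
the core, on which $\theta'=0$. The Euler field is orthogonal to this
subvariety, hence tangent to it. But a compact $\C^*$-invariant subvariety
lies in the core. This is a contradiction.
\end{proof}

\section{Theta Divisors and Invariant Divisors}\label{sec:theta}

A prime divisor of $\M(\kappa)$ is \emph{exceptional} if compact curves
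sweep out a dense subset of it. A class $x$ is \emph{movable} if
$x\cdot C\ge0$ whenever $C$ moves in an irreducible family of compact curves
sweeping out a divisor. A non-exceptional prime divisor is movable, and so
is a pencil without fixed components. A \emph{tau divisor} is a divisor
$\varphi^*\Theta'$, where $\varphi$ is a proper birational map from
$\M(\kappa)$ to some $\M'(\kappa')$.

\begin{lem}\label{lem:tau}
A tau divisor $D$ is movable of level one, and the classes of its components
are proportional to $D$. Nonconstant functions regular off $D$ have positive
degree. Two tau divisors of the same class are equal.
\end{lem}

\begin{proof}
By Proposition \ref{prop:degree}, the statements on the level, the
components and the degree reduce to the case $D=\Theta$, where they are
known. Take a nonconstant function regular off $D$. By Lemma \ref{lem:key}
its polar divisor is nonzero, so its class is a positive multiple of $D$.
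The function defines a pencil without fixed components, so $D$ is movable.

If $D_1$ and $D_2$ have the same class, write
$e(D_1-D_2)=\operatorname{div}u$. Both $u$ and $1/u$ would have positive
degree if $u$ were nonconstant. Hence $D_1=D_2$.
\end{proof}

At special exponents a shift need not act on divisor classes as it does
generically. The next result identifies a case in which it does.

\begin{prop}\label{prop:shift}
For every $\kappa$, the shift $\sigma_\tau$ is regular at the general point
of $\M(\kappa)$ and restricts to a proper birational map
$\varphi:\M(\kappa)\dashrightarrow\M(\kappa+\bar\tau)$. If the class
$x=\sigma_\tau^*\Theta\in\Lambda$ is movable on $\M(\kappa)$, then it is the
class of $\varphi^*\Theta$. Thus every movable class of level one contains a
tau divisor given by a shift.
\end{prop}

\begin{proof}
The closure of the graph of $\sigma_\tau$ over $\K$ is proper over both
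factors, by the valuative criterion. Indeed, take a family of connections
over a discrete valuation ring. The invariant subspace used in an elementary
modification of the generic fibre extends by saturation. So the modification
extends, as do its flags, and Langton's theorem supplies a stable limit.

Restrict $\sigma_\tau$ to a general line through $\kappa$, and let
$\Gamma\subset\M(\kappa)\times\M(\kappa+\bar\tau)$ be the limit of its
graphs. The components of this cycle have dimension $2g$, and the two
symplectic forms agree on them. Exactly one component dominates the first
factor, and it does so birationally and with multiplicity one. The forms are
generically nondegenerate on it, so it also dominates the second factor. By
symmetry it is the graph of a proper birational map $\varphi$.

Over a very general $p\in\M(\kappa)$, the fibre of the full closed graph is
compact and connected, and it contains $\varphi(p)$. By Lemma \ref{lem:F} it
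is a point. So $\sigma_\tau$ is regular at $p$ by Zariski's main theorem.

Specialization commutes with proper push-forward \cite[\S10.1]{Fu}, so
$\Gamma_*x=\Theta$ and $\Gamma^*\Theta=x$. A component $\Gamma_1$ other than
the graph contributes to $\Gamma_*x$ only if its image in the second factor
is a divisor $E$. The contribution is then a positive multiple of
$(x\cdot C)E$, where the compact curve $C\subset\M(\kappa)$ is a general
fibre of $\Gamma_1\to E$. The symplectic form has rank $2g-2$ on $E$, hence
also on the image of $\Gamma_1$ in $\M(\kappa)$, and the curves $C$ are
tangent to its kernel there. So this image is a divisor, and $x\cdot C\ge0$.

The same argument applies to $\Gamma^*\Theta$, since $\Theta$ is movable.
Thus
\[
\Theta=\varphi_*x+Z',\qquad x=\varphi^*\Theta+Z
\]
with $Z$ and $Z'$ effective. Then $Z+\varphi^*Z'$ has class zero, so $Z=0$.
The last assertion follows from Proposition \ref{prop:level}(1).
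\end{proof}

\begin{lem}\label{lem:toda}
Every prime divisor $Z$ of level zero on $\M(\kappa)$ is exceptional.
\end{lem}

\begin{proof}
Suppose not. For $k\ge0$ the class $\Theta+kZ$ is then movable of level one,
so it contains a tau divisor $D_k$. Choose functions $u_k$ with
\[
\operatorname{div}u_k=e(D_k+Z-D_{k+1}).
\]
By Lemma \ref{lem:tau}, $\deg u_k\ge0$. On the other hand we have the
Toda-type relation
\[
\operatorname{div}(u_{k-1}/u_k)=e(D_{k-1}+D_{k+1}-2D_k).
\]
If this divisor were zero, $D_{k+1}$ would be supported on $D_k$. The two
would then have the same class, which is impossible as $Z$ has nonzero
class. So $u_{k-1}/u_k$ is nonconstant and regular off $D_k$. Hence
$\deg u_k\le\deg u_{k-1}-1$ for all $k\ge1$, a contradiction.
\end{proof}

\begin{lem}\label{lem:invariant}
Let $Z$ be a divisor in the family of the spaces $\M(\kappa)$ over $T^\circ$,
invariant under the flow. For general $t$, all components of $Z_t$ are
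exceptional.
\end{lem}

\begin{proof}
Take the closure of $\C^*\times Z$ in the family of the $\N_\kappa$. By the
end of \S\ref{sec:moduli}, its intersection with $\hbar=0$ is invariant
under $\xi_{H_1}$. For general $t$ and $F$ this field is a nonzero
translation field on $F$, by Lemma \ref{lem:cone}. It cannot preserve an
ample divisor. By Lemma \ref{lem:F}, $Z_t$ and all its components have level
zero, and Lemma \ref{lem:toda} applies.
\end{proof}

\begin{prop}\label{prop:theta}
Let $\Phi$ be a B\"acklund transformation. There is a shift $\sigma_\tau$
such that, for general $t$, the map $(\Phi\circ\sigma_\tau^{-1})_t$ is proper
and pulls $\Theta'$ back to $\Theta$.
\end{prop}

\begin{proof}
Regard $\Phi$ as a map between the families $\M(\kappa)$ and $\M'(\kappa')$.
Let $Z$ be the closed set where it is not a local isomorphism. Both flows
continue along all paths, so $Z$ is invariant. For general $t$ the divisorial
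components of $Z_t$ are exceptional, by Lemma \ref{lem:invariant}.

By (M3) and Lemma \ref{lem:F}, the Stein factorization of $\RH$ is a proper
modification of $\M(\kappa)$ onto a normal Stein space. The images of $Z_t$
and of the exceptional locus have codimension at least two in that space. So
$\RH\circ\Phi_t$ extends holomorphically to $\M(\kappa)$. Since $\RH$ is
proper on $\M'(\kappa')$, the closed graph of $\Phi_t$ is proper over
$\M(\kappa)$. By symmetry $\Phi_t$ is proper.

Hence $\Phi_t^*\Theta'$ is a tau divisor. By Lemma \ref{lem:tau} and
Proposition \ref{prop:shift}, it is the pull-back of $\Theta$ by a shift.
There are only countably many shifts, so one of them works for general $t$.
\end{proof}

\section{A Torelli Theorem}\label{sec:torelli}

Let $\mu$ and $\mu'$ be generic. Consider a birational map
$\Hg(\mu)\dashrightarrow\Hg'(\mu')$ that respects the fibrations. We say that
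it has \emph{type} $(\varepsilon,\psi)$ if $\psi:\Sigma\to\Sigma'$ is an
isomorphism, $\varepsilon=\pm1$, and the map of generic fibres is
$\varepsilon\psi_*$ followed by a translation.

The maps (T2) and (T3) have $\varepsilon=1$ and the evident $\psi$. Duality
has type $(-1,\lambda\mapsto-\lambda)$.

For (T5), send $t_n$ to $\infty$ and subtract scalars so that $\mu_{i1}=0$ for
$i<n$. Then $c=\mu_{n1}$. Write the Higgs field as
$A(z)=P(z-\mathbf t)^{-1}Q$, where $\mathbf t$ is block diagonal with entries
$t_i$. If $A(z)v=yv$, then $w=(z-\mathbf t)^{-1}Qv$ satisfies
$(z+c/y-\mathbf t)w=Q'P'w/y$. So $P'w$ is an eigenvector of $A'(z+c/y)$ with
eigenvalue $y$. This identifies the eigenline bundles outside a fixed divisor.
Hence (T5) has type $(1,\psi_0)$, where
\begin{equation}\label{eqn:okamoto}
\psi_0(z,y)=(z+c/y,\,y).
\end{equation}

For any spectral type, \eqref{eqn:okamoto} is an isomorphism from $\bar S$ to
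another surface of the same kind, provided that $c\ne0$ and that the new
residues at each pole are distinct. Indeed, it is an automorphism of
$\C\times\C^*$, and it adds $c$ to $(z-t_i)y$ and to $zy$. So it matches the
boundary components, and the curves $e_{ij}$ with $j\ge2$. The inverse image of
the new $e_{i1}$ is the curve $(z-t_i)y=-c$ if $i<n$, and the curve $y=0$ if
$i=n$. Thus $\psi_0$ changes the \emph{marking} $(f,e_{ij})$ by the reflection
in the first of the $(-2)$-classes
\[
\rho_0=s-\sum_ie_{i1},\qquad\rho_{ij}=e_{ij}-e_{i,j+1}.
\]
These classes are the simple roots of a star-shaped diagram. Let $\mathcal W$ be
its Weyl group. The number $c$ and the differences of residues are values of the
functional $as-\sum b_{ij}e_{ij}\mapsto\sum b_{ij}\mu_{ij}$ on real roots. They
never vanish, because $\mu$ is generic and no real root is proportional to
$\alpha$. So every marking in the $\mathcal W$-orbit comes from a presentation of
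$\bar S$ as in \S\ref{sec:spectral}.

\begin{prop}\label{prop:torelli}
Let $\Psi:\X(\mu)\to\X'(\mu')$ be a symplectic isomorphism. Suppose that, for
some times $t$ and $t'$, it pulls back a nonconstant function on $B'$ to a
function on $B$. Then $\Psi$ is a composite of {\rm(T2)--(T5)} which takes $t$ to
$t'$.
\end{prop}

\begin{proof}
\emph{Step 1: the curves.} The Hamiltonian field of a nonconstant function on
$B$ is a nonzero translation field on $J$. By Lemma \ref{lem:jac} every nonzero
effective divisor of $J$ is ample, hence not invariant. So the field of rational
first integrals is $\C(B)$, and $\Psi$ respects the fibrations. The induced
isomorphism $J\to J'$ preserves the principal polarizations, again by Lemma
\ref{lem:jac}. By Torelli's theorem \cite[\S12]{Mi}, $\Psi$ has a type
$(\varepsilon,\psi)$. For $g=1$ this holds because the curves have rational
points.

\emph{Step 2: a birational map of surfaces.} Shrink $B$ and $B'$ and regard $\psi$
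as an isomorphism $\mathcal C\to\mathcal C'$. Pull $\omega_S$ and $\omega_{S'}$
back to these families. Since $\Psi$ is symplectic, the differential of the map
$B\to B'$ is $\varepsilon\psi_*$ on $H^0(K_C)$. This means that
\[
\beta=\psi^*\omega_{S'}-\varepsilon\omega_S
\]
is annihilated by vertical vectors. Being closed, $\beta$ comes from $B$. We show
that $\beta=0$. This is clear for $g=1$.

If $g=2$, the hyperelliptic involution comes from the deck transformation of the
double plane defined by $|\alpha|$. So it multiplies $\omega_S$ by a function.
Contraction with a vertical vector shows that this function is $-1$. The same holds
on $S'$, and $\psi$ commutes with the involutions. Hence $\beta=-\beta$.

If $g\ge3$, use $\omega_S^2=0=(\varepsilon\omega_S+\beta)^2$. Contraction with a
vertical vector $\xi$ gives $\iota_\xi\omega_S\wedge\beta=0$. The covectors
$\iota_\xi\omega_S$ are the evaluations of $H^0(K_C)$ at points of $C$, and they
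span $T^*_CB$. Hence $\beta=0$.

The fibres of $\mathcal C\to S$ are the leaves of the kernel of $\omega_S$. So
$\psi$ descends to a birational map $\bar S\dashrightarrow\bar S'$ with
$\psi^*\omega_{S'}=\varepsilon\omega_S$, which takes $|\alpha|$ to $|\alpha'|$.

\emph{Step 3: an isomorphism of surfaces.} Both systems are free, so their
pull-backs to a minimal resolution of $\psi$ agree. If $\psi$ were not a morphism,
the last exceptional curve would map onto a curve $C'$ with $\alpha'\cdot C'=0$ and
$K_{\bar S'}\cdot C'\le-1$. This contradicts Lemma \ref{lem:curves}. By symmetry
$\psi$ is an isomorphism. It respects the polar divisors, so it maps $Y_0$ to $Y_0'$
and permutes the other $Y_i$. After applying (T3) we may assume that $t'=t$ and
$\psi(Y_i)=Y_i'$.

\emph{Step 4: the markings.} Identify the surfaces by $\psi$. The class $f'$ is nef
and has the same intersections with the boundary as $f$. So
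\[
f'=f+as-\sum b_{ij}e_{ij},\qquad a=f\cdot f',\quad b_{ij}\ge0,\quad\sum_jb_{ij}=a .
\]
Reorder the $e_{ij}$ so that $b_{i1}$ is maximal for each $i$. If $a>0$, the equation
$f'^2=0$ gives
\[
2a+(n-2)a^2=\sum b_{ij}^2\le a\sum_ib_{i1},
\]
so $f'\cdot\rho_0=1+(n-2)a-\sum b_{i1}<0$. Reflection in $\rho_0$ replaces $f$ by
$f+\rho_0$ and lowers $a$. Eventually $a=0$ and $f'=f$, and then the $e'_{ij}$ are a
reordering of the $e_{ij}$. So the two markings differ by some $w\in\mathcal W$.

Since $m$ and $m'$ are basic, $\alpha$ has nonnegative intersection with the simple
roots of both markings. By \cite[Proposition 3.12]{Kac}, $m'=m$ and $w$ is a product
of simple reflections fixing $\alpha$. These are exactly the reflections realized by
(T2) and (T5). Composing with them, we may assume that $\psi$ preserves the marking.

Then $\psi$ has the form $\lambda\mapsto\varepsilon\lambda+\eta$ for a logarithmic form
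$\eta$ on $\P^1$. The residues are traceless, so $\eta=0$. After applying (T4) if
$\varepsilon=-1$, the map $\Psi$ is a translation of $J$. It preserves the complement
of the theta divisor, so it is the identity.
\end{proof}

\section{Deformation of Exponents}\label{sec:deform}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}(1)}]
Replace $\Phi$ by the map $\Phi\circ\sigma_\tau^{-1}$ of Proposition \ref{prop:theta},
and rename $\kappa$ accordingly. By Proposition \ref{prop:degree}, for general $t$ we
get a filtered isomorphism
\[
\Phi_t^*:\C[\X'(\kappa')]\to\C[\X(\kappa)],\qquad\Phi_t^*\omega'=c\,\omega .
\]

We first show that $\Phi_t$ does not depend on $t$. Since $\Phi$ preserves the flows,
the derivative of $\Phi_t$ in $t_i$ is, up to sign, the Hamiltonian field of
\begin{equation}\label{eqn:ham}
H_i-c^{-1}\sum_j\frac{\partial t'_j}{\partial t_i}\,\Phi_t^*H'_j .
\end{equation}
This derivation preserves the filtration, whose terms are finite dimensional and
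independent of $t$. But the Hamiltonian field of a function of degree $d\ge2$ raises
the degree of some element by $d-1$, because $X$ is generically symplectic. By Lemma
\ref{lem:cone}, the function \eqref{eqn:ham} is constant on $\X(\kappa)$. So $\Phi_t$
and $c$ are independent of $t$.

Divide the residues $A_i'$ by $c$. This gives a filtered Poisson isomorphism
$\Psi:\X(\kappa)\to\X'(\kappa'/c)$. Its associated graded map identifies $X$ with $X'$,
and so identifies the bases of their universal deformations. Call this base $U$. By
(M5), $\kappa$ and $\kappa'/c$ have the same image in $U$. Let $V$ be an irreducible
component of $\K\times_U\K'$ through $v_0=(\kappa,\kappa'/c)$. The maps from $\K$ and
$\K'$ to $U$ are flat, by (M4) and (M5). Hence $V$ dominates both $\K$ and $\K'$.

Universality gives a graded algebraic family of Poisson isomorphisms
\[
\Psi_v:\X(\mu)\to\X'(\mu'),\qquad v=(\mu,\mu')\in V,
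\]
extending $\operatorname{gr}\Psi$. We have $\Psi_{v_0}=\Psi$. Otherwise the logarithm
of the unipotent automorphism $\Psi^{-1}\Psi_{v_0}$ would have as leading term a
nonzero Poisson derivation of $\C[X]$ of negative degree. By (M5) it would be the
Hamiltonian field of a function of degree at most zero, which is absurd.

Fix a general $t$. By \eqref{eqn:ham}, there is a linear combination $H'$ of the $H'_j$
such that $H_1-\Psi^*H'$ is constant. The function $H_1-\Psi_v^*H'$ on the family over
$V$ is homogeneous of degree two and vanishes on $X$. Since $\C[X]$ is zero in degree
one, it depends only on $v$.

For very general $v$, both $\mu$ and $\mu'$ are generic. The Hamiltonians $H_1$ and $H'$
are functions of the spectral curves, and $H_1$ is nonconstant. By Proposition
\ref{prop:torelli}, $\Psi_v$ is a composite of (T2)--(T5) taking $t$ to $t'$. There are
countably many such composites, so one of them occurs for a Zariski dense set of $v$. It
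is polynomial in the traces and the exponents, so it equals $\Psi_v$ on all of $V$, and
in particular at $v_0$. By countability again, one composite works for all
$t\in T^\circ$.

Thus $\Psi$ is itself a B\"acklund transformation, with the same change of times as
$\Phi$. So multiplication of the residues by $c$ preserves the Schlesinger equations.
These equations are quadratic, so $(c-1)\xi_{H'_1}=0$. Hence $c=1$ and $\Phi=\Psi$.
\end{proof}

\section{Riemann-Hilbert Correspondence}\label{sec:RH}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}(2)} and {\rm(3)}]
By (1) it is enough to treat (T1)--(T5). We describe their effect for general $\kappa$.
The resulting identities among traces hold for all $\kappa$ by continuity.

A shift multiplies each local monodromy $M_i$ by an $r$-th root of unity. The map (T2)
changes nothing, (T3) transports the local system by a M\"obius transformation, and (T4)
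dualizes it.

The map (T5) covers the multiplicative middle convolution \cite{DR}, which can be written
as follows. Take a standard system of generators with $M_n\cdots M_1=1$. After a scalar
twist, factor $M_i-1=P_iQ_i$ through a space of dimension $r-m_{i1}$, for $i<n$. Write
\[
(Q_iP_j)=L_+-L_-,
\]
with $L_+$ block upper triangular and $L_-$ block lower triangular with identity diagonal
blocks. Up to a scalar twist, the new monodromy is $M'_i=1+P'_iQ'_i$, where
\[
(Q'_iP'_j)=\nu L_+-L_-,\qquad\nu=\exp\Big(2\pi\sqrt{-1}\sum_i\kappa_{i1}\Big).
\]
So the traces of words in the $M'_i$ are polynomials in $\nu$ and the old traces. The
inverse map has the same form. This proves (2).

For (3) we use the Killing-Coxeter identity, as Boalch \cite{Bo} did for $\PVI$. Given
$\gamma$, choose the generators so that $M_\gamma^{\pm1}=M_k\cdots M_1$ with $k<n$. Keep
only the first $k$ blocks of $P$, $Q$ and $L_\pm$. Expanding the product gives
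\[
M_k\cdots M_1=1+PL_-^{-1}Q .
\]
Apart from the eigenvalue $1$, this matrix has the spectrum of
$1+L_-^{-1}QP=L_-^{-1}L_+$. The convolution multiplies the last matrix by $\nu$. So it
multiplies all nonconstant eigenvalues by $\nu$.
\end{proof}

\begin{rem}\label{rem:PVI}
Let $r=2$ and $n=4$, and let $x_i=\Tr(M_jM_k)$ be the coordinates on the cubic surface.
Suppose that $\Phi$ fixes the time. Then $M$ belongs to the Klein four-group, which
preserves the unoriented isotopy class of each curve separating the poles into pairs. The
monodromy has determinant one, so (3) gives $x_i\mapsto\pm x_i$. For each of Okamoto's five
generators the signs are independent of the parameters, by continuity. Each generator is
the identity on its reflection hyperplane, so the signs are positive. This is the main
theorem of \cite{IIS}.
\end{rem}

\section{Finitely Valued Transformations}\label{sec:finite}

In the definition of a B\"acklund transformation, replace the graph by any irreducible
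subvariety that is invariant under the flows and is dominant and generically finite over
both sides. We call this a \emph{finitely valued transformation}.

Call $\kappa$ \emph{nonresonant} if two conditions hold. First,
$\kappa_{ij}-\kappa_{ik}\notin\Z$ for $j\ne k$. Second, $\sum b_{ij}\kappa_{ij}\notin\Z$
whenever the integers $0\le b_{ij}\le m_{ij}$ have a common sum $\sum_jb_{ij}$ strictly
between $0$ and $r$. For $\PVI$ this excludes exactly the reflection hyperplanes.

\begin{prop}
If $\kappa$ and $\kappa'$ are nonresonant, the branches of every finitely valued
transformation become birational after an \'etale change of $T^\circ$. Theorem
\ref{thm:main} therefore applies to them.
\end{prop}

\begin{proof}
Change $T^\circ$ and pass to a component, so that the fibres over general $t$ are
irreducible. For nonresonant exponents the monodromy is irreducible and determines the
connection. So $\M(\kappa)$ has no compact curves, and by Lemma \ref{lem:invariant} there
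are no invariant divisors. The locus over which the normalized correspondence fails to be
finite \'etale is invariant, so it has codimension at least two.

Now $\Q(\kappa)$ is homeomorphic to $\Q(0)$, which resolves a contractible variety with
canonical singularities. So it is simply connected \cite{Ta}, and hence so is $\M(\kappa)$.
The correspondence therefore has degree one over $\M(\kappa)$, and likewise over
$\M'(\kappa')$.
\end{proof}

The quadratic transformations of $\PVI$ show that some condition on the exponents is needed
in this proposition. We have not classified the finitely valued transformations at resonant
exponents. Two other cases are not covered. For divisible spectral types the spaces
$\N$ are singular, and our proof does not apply as it stands. We have also assumed that the
new times depend only on the old times. Does Theorem \ref{thm:main} hold for divisible types
with $g\ge2$? Does every birational equivalence of the underlying foliations respect the
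times?

\end{document}
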